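\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\syl}[2]{{\rm Syl}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\irrp}[2]{{\rm Irr}_{#1'}(#2)}
\newcommand{\bS}{{\mathbf S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{conjC}{Conjecture C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmF}{Theorem F}

\begin{document}

\title[Principal Blocks and Commuting Sylow Subgroups]
{Principal Blocks and Commuting Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Classification of Finite Simple Groups, Navarro, Rizo and
Schaeffer Fry proved that their Conjecture C on principal blocks for two
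primes implies their Conjecture B. We deduce a stronger statement from
Brauer's Second and Third Main Theorems, by a short argument that does
not use the Classification.
\end{abstract}

\maketitle

\section{Introduction}

The characters in a principal block are enough to identify its prime. Let
$B_p(G)$ be the principal $p$-block of a finite group $G$. Answering a
question from \cite{NW} for principal blocks, Bessenrodt, Navarro, Olsson
and Tiep \cite{BNOT} showed that $\irr{B_p(G)}\ne\irr{B_q(G)}$ whenever
$p$ and $q$ are distinct prime divisors of $|G|$.

\medskip

In \cite{NRS1}, Navarro, Rizo and Schaeffer Fry proposed that it should
suffice to look at $\irrp{p}{B_p(G)}$, the set of members of
$\irr{B_p(G)}$ of degree prime to $p$. Two of their conjectures concern us
here. We keep the lettering of \cite{NRS2}.

\begin{conjB}
If $p$ and $q$ are distinct prime divisors of the order of a finite group
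$G$, then $\irrp{p}{B_p(G)}\ne\irrp{q}{B_q(G)}$.
\end{conjB}

\begin{conjC}
For a finite group $G$ and primes $p\ne q$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every character in $\irrp{p}{B_p(G)}\cup\irrp{q}{B_q(G)}$ has degree
prime to $pq$.
\item $[P,Q]=1$ for some $P\in\syl pG$ and $Q\in\syl qG$.
\end{enumerate}
\end{conjC}

Our purpose is to give a simpler proof of the first main theorem of
\cite{NRS2}.

\begin{thmD}[Navarro--Rizo--Schaeffer Fry]
Every finite group that satisfies Conjecture C also satisfies Conjecture
B. In particular, Conjecture B is a consequence of Conjecture C.
\end{thmD}

The proof in \cite{NRS2} has two parts. One is a seven-step reduction to
simple groups, which draws on the Alperin--Dade theory of isomorphic
blocks and on results of Isaacs--Smith and of Murai. The other constructs
suitable characters of simple groups. It relies on the Classification, on
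the study of commuting Sylow subgroups in \cite{MN20}, on Lusztig series
and on computations in GAP. We need neither part. Instead, we prove the
following result directly, by induction through centralizers of
$q$-elements.

\begin{thmF}
Let $G$ be a finite group and let $p\ne q$ be primes, with $p$ dividing
$|G|$. If $[P,Q]=1$ for some $P\in\syl pG$ and $Q\in\syl qG$, then
$$\irrp{p}{B_p(G)}\not\subseteq\irr{B_q(G)}.$$
\end{thmF}

This is more than Theorem D requires, since it excludes an inclusion and
not just an equality. The closest earlier result that we know of is
\cite[Theorem 2.1]{NRS2}. For simple groups of order divisible by $pq$, it
gives the conclusion of Theorem F for at least one of the two orderings of
the primes, together with an invariance under automorphisms that is needed
in the reduction. Conjectures B and C were proved in
\cite[Theorem E]{NRS1} for groups that are both $p$-solvable and
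$q$-solvable.

\medskip

Our tools are classical, and can all be found in \cite{nbook}. The use of
sums over $p$-regular elements to detect characters of height zero goes
back to Brauer and Feit \cite{BF}, and Robinson \cite{R} has used such
sums to compare principal blocks for several primes. Inducing a class
function supported on a $q$-section is a standard way of applying the
Second Main Theorem. What appears to be new is Lemma \ref{key}, and its
use in Proposition \ref{up} to pass from a centralizer to the whole group.

\medskip

We do not settle Conjecture B or C. The verification of Conjecture C for
simple groups, \cite[Theorem E]{NRS2}, is a separate result which we
neither use nor reprove.

\section{Characters and regular elements}

Throughout, $G$ is a finite group and $p\ne q$ are primes. Let $\bS$ be
the localization of the ring of algebraic integers at a maximal ideal
containing $p$. All congruences are modulo the maximal ideal of $\bS$.
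Thus an element $a\in\bS$ is a unit if and only if $a\not\equiv0$. In
particular, $1/q\in\bS$.

For a prime $r$, let $G_{r'}$ be the set of $r$-regular elements of $G$.
If $\alpha$ is a class function of $G$, then $\alpha^{(r)}$ denotes the
class function that agrees with $\alpha$ on $G_{r'}$ and is zero
elsewhere. We write $[\alpha,\beta]$ for the usual inner product, and we
set
$$\langle\alpha,\beta\rangle=\sum_{g\in G_{p'}}\alpha(g)\overline{\beta(g)}
=|G|\,[\alpha,\beta^{(p)}].$$

Suppose that the values of $\beta$ are algebraic integers. If
$\xi\in\irr G$, then $\langle\xi,\beta\rangle/\xi(1)$ is the value of the
central character $\omega_\xi$ at
$\sum_{g\in G_{p'}}\overline{\beta(g)}\,g$, so it is an algebraic integer.
By the definition of blocks through central characters,
\begin{equation}\label{central}
\frac{\langle\xi,\beta\rangle}{\xi(1)}\equiv
\frac{\langle\eta,\beta\rangle}{\eta(1)}
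\qquad\text{if $\xi,\eta\in\irr G$ lie in the same $p$-block.}
\end{equation}

We shall use the following result of Brauer for both $r=p$ and $r=q$.

\begin{thm}\label{trunc}
If $r$ is a prime and $\chi\in\irr G$, then $|G|_r\,\chi^{(r)}$ is a
$\mathbb Z$-linear combination of the irreducible characters in the
$r$-block of $\chi$.
\end{thm}

\begin{proof}
It is a generalized character by \cite[Lemma 2.15]{nbook}, and it is
orthogonal to the characters in other $r$-blocks by
\cite[Theorem 3.19]{nbook}.
\end{proof}

The next lemma is essentially due to Brauer and Feit \cite{BF}. We include
its short proof.

\begin{lem}\label{bf}
Let $P\in\syl pG$, and let $\chi\in\irr G$ have $p'$-degree.
\begin{enumerate}[(a)]
\item If $\xi\in\irr G$ and $\langle\xi,\chi\rangle\not\equiv0$, then
$\xi$ has $p'$-degree and lies in the $p$-block of $\chi$.
\item For every linear character $\lambda$ of $P$, there is $\xi\in\irr G$
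with $[\xi_P,\lambda]\ne0$ and $\langle\xi,\chi\rangle\not\equiv0$.
\item $\langle\chi,\chi\rangle\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{trunc}, we have $|P|\chi^{(p)}=\sum_{\xi\in\irr G}m_\xi\xi$,
where $m_\xi\in\mathbb Z$, and $m_\xi=0$ outside the $p$-block of $\chi$.
Also $\langle\xi,\chi\rangle=|G:P|\,m_\xi$. Since
$\langle\xi,\chi\rangle\in\xi(1)\bS$, part (a) follows.

The restriction of $|P|\chi^{(p)}$ to $P$ is $\chi(1)$ times the regular
character. Hence $\sum_\xi m_\xi[\xi_P,\lambda]=\chi(1)$. Some summand is
prime to $p$, which gives (b).

Finally, take $\xi$ as in (b), with $\lambda=1_P$. By (a) and
\eqref{central}, we have
$\langle\chi,\chi\rangle/\chi(1)\equiv\langle\xi,\chi\rangle/\xi(1)
\not\equiv0$.
\end{proof}

We now bring in the second prime.

\begin{lem}\label{key}
If $\psi\in\irrp{p}{B_p(G)}$, then the $q$-block of $\psi$ contains some
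$\tau\in\irr G$ such that
$$\sum_{g\in G_{p'}\cap G_{q'}}\tau(g)\not\equiv0.$$
\end{lem}

\begin{proof}
By Theorem \ref{trunc}, we have $\psi^{(q)}=\sum_{\xi\in\irr G}a_\xi\xi$,
where $a_\xi\in\bS$, and $a_\xi=0$ outside the $q$-block of $\psi$. Since
$\sum_\xi a_\xi\xi(1)=\psi(1)\not\equiv0$, there is a $p$-block $B$ of $G$
such that
$$d:=\sum_{\xi\in\irr B}a_\xi\xi(1)\not\equiv0.$$
Choose $\tau\in\irr B$ with $a_\tau\tau(1)\not\equiv0$. Then $\tau$ has
$p'$-degree and lies in the $q$-block of $\psi$.

We compute $\langle\psi^{(q)},\tau\rangle$ in two ways. Using Lemma
\ref{bf}(a), then \eqref{central} in the block $B$, and then Lemma
\ref{bf}(c), we get
$$\langle\psi^{(q)},\tau\rangle\equiv
\sum_{\xi\in\irr B}a_\xi\xi(1)\,\frac{\langle\xi,\tau\rangle}{\xi(1)}
\equiv d\,\frac{\langle\tau,\tau\rangle}{\tau(1)}\not\equiv0.$$
On the other hand, $\psi$ and $1_G$ lie in the same $p$-block, so
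\eqref{central} gives
$$\langle\psi^{(q)},\tau\rangle=\langle\psi,\tau^{(q)}\rangle
\equiv\psi(1)\langle1_G,\tau^{(q)}\rangle
=\psi(1)\sum_{g\in G_{p'}\cap G_{q'}}\tau(g^{-1}).$$
As $G_{p'}\cap G_{q'}$ is closed under inversion, the lemma follows.
\end{proof}

(One cannot always take $\tau=\psi$. If $G$ is the direct product of $C_5$
and the Frobenius group of order $21$, with $p=5$ and $q=7$, then the sum
for $1_G$ is $15$. A linear character of order $3$ gives $-6$.)

\section{Theorems D and F}

If $y$ is a $q$-element of $G$, then the induced block $b^G$ is defined
for every $q$-block $b$ of $\cent Gy$ (see \cite[Theorem 4.14]{nbook}). We
need Brauer's Second and Third Main Theorems in the following form.

\begin{thm}\label{brauer}
Let $y\in G$ be a $q$-element, let $C=\cent Gy$, and let $b$ be a
$q$-block of $C$.
\begin{enumerate}[(a)]
\item If $\tau\in\irr b$ and $\chi\in\irr G$ does not lie in $b^G$, then
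$$\sum_{u\in C_{q'}}\tau(u)\overline{\chi(yu)}=0.$$
\item $b^G=B_q(G)$ if and only if $b=B_q(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Theorem 5.2]{nbook}, the function $u\mapsto\chi(yu)$ on $C_{q'}$
is a linear combination of irreducible $q$-Brauer characters from blocks
other than $b$. Each of these is a combination of restrictions of ordinary
characters in its own block, and so is orthogonal to $\tau$ on $C_{q'}$ by
Theorem \ref{trunc}. This gives (a). For (b), see
\cite[Theorem 6.7]{nbook}.
\end{proof}

The following provides our inductive step.

\begin{prop}\label{up}
Let $y\in G$ be a $q$-element, let $C=\cent Gy$, and assume that $p$ does
not divide $|G:C|$. If a $q$-block $b$ of $C$ contains a member of
$\irrp{p}{B_p(C)}$, then $b^G$ contains a member of $\irrp{p}{B_p(G)}$.
\end{prop}

\begin{proof}
By Lemma \ref{key} applied to $C$, there is $\tau\in\irr b$ with
$\sum_{u\in C_{p'}\cap C_{q'}}\tau(u)\not\equiv0$. Since $y\in\zent C$, we
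can define a class function $f$ of $C$ by
$$f(yu)=\tau^{(q)}(u)\qquad(u\in C).$$
By Theorem \ref{trunc}, $\tau^{(q)}$ is an $\bS$-linear combination of
$\irr C$. So is $f$, because translation by a central element multiplies
each irreducible character by a root of unity. Hence the induced class
function has the form $f^G=\sum_{\chi\in\irr G}c_\chi\chi$ with
$c_\chi\in\bS$. By Frobenius reciprocity,
$$c_\chi=[f,\chi_C]=\frac1{|C|}\sum_{u\in C_{q'}}\tau(u)\overline{\chi(yu)},$$
and Theorem \ref{brauer}(a) shows that $c_\chi=0$ unless $\chi$ lies in
$b^G$.

For $u\in C$, the element $yu$ is $p$-regular if and only if $u$ is. A
second use of Frobenius reciprocity therefore gives
\begin{align*}
\sum_{\chi\in\irr{b^G}}c_\chi\langle\chi,1_G\rangle
&=|G|\,[f^G,(1_G)^{(p)}]=|G|\,[f,(1_C)^{(p)}]\\
&=|G:C|\sum_{u\in C_{p'}\cap C_{q'}}\tau(u)\not\equiv0.
\end{align*}
Thus $\langle\chi,1_G\rangle\not\equiv0$ for some $\chi\in\irr{b^G}$, and
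$\chi\in\irrp{p}{B_p(G)}$ by Lemma \ref{bf}(a).
\end{proof}

\begin{proof}[Proof of Theorem F]
The proof is by induction on the order of $G$.

\smallskip

\textit{Step 1. The theorem holds if $Q\subseteq\zent G$.}

\smallskip

In this case $G=Q\times N$ by the Schur--Zassenhaus theorem, where
$N=\oh{q'}G$ contains $P$. Since $P>1$, it has a linear character
$\lambda\ne1_P$. Parts (a) and (b) of Lemma \ref{bf}, with $\chi=1_G$,
give $\xi\in\irrp{p}{B_p(G)}$ with $[\xi_P,\lambda]\ne0$. Then $N$ is not
contained in the kernel of $\xi$. But $\oh{q'}G$ lies in the kernel of
every member of $\irr{B_q(G)}$ (see \cite[Theorem 6.10]{nbook}), so
$\xi\notin\irr{B_q(G)}$.

\smallskip

\textit{Step 2. The theorem holds if $Q\not\subseteq\zent G$.}

\smallskip

Choose $y\in Q\setminus\zent G$ and let $C=\cent Gy$, so that
$P\subseteq C<G$. Let $Q_0\in\syl qC$, and take $g\in G$ with
$Q_0\subseteq Q^g$. Then $[P^g,Q_0]=1$. Being a central $q$-element of
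$C$, the element $y$ lies in $Q_0$, and hence $P^g\in\syl pC$. So $C$
satisfies the hypotheses of the theorem.

By induction, some $q$-block $b\ne B_q(C)$ of $C$ contains a member of
$\irrp{p}{B_p(C)}$. By Proposition \ref{up}, $b^G$ contains a member of
$\irrp{p}{B_p(G)}$. Since $b^G\ne B_q(G)$ by Theorem \ref{brauer}(b), the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $G$ satisfy Conjecture C, and suppose that
$\irrp{p}{B_p(G)}=\irrp{q}{B_q(G)}$ for two distinct prime divisors $p$
and $q$ of $|G|$. Every character in this set has degree prime to $pq$. As
in \cite{NRS2}, Conjecture C then provides $P\in\syl pG$ and $Q\in\syl qG$
with $[P,Q]=1$. Since $\irrp{p}{B_p(G)}\subseteq\irr{B_q(G)}$, this
contradicts Theorem F.
\end{proof}

\end{document}
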